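# A short proof of the sharp Poincaré inequality for the switch chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tikhomirov and Youssef proved that the switch chain on $d$-regular bipartite graphs with $n+n$ vertices has Poincaré constant $O(nd)$ when $3\le d\le n^{c}$, for a small constant $c$. We give an elementary, self-contained proof of about a page. It covers all $d\le n/32$, gives the asymptotically exact constant $nd/2$ when $d=o(n)$, and does not use regularity. We also obtain their log-Sobolev inequality, with polynomial dependence on $d$, and a spectral gap bound for non-bipartite graphs.

## 1. Introduction

### Setting

Let $\Omega\neq\emptyset$ be the set of all $0/1$ matrices with prescribed row and column sums. These are the simple bipartite graphs with prescribed degrees. Suppose that every row and column sum is at most $d$, and let $m\ge2$ be the number of ones. In the *regular case* the matrices are $n\times n$, all sums equal $d$, and $m=nd$.

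A *switch* at $X\in\Omega$ is a set of four cells $s=\{a,b\}\times\{u,v\}$ with
$$X_{au}=X_{bv}=1,\qquad X_{av}=X_{bu}=0. \tag{1}$$
Flipping these four entries gives a matrix $X^s\in\Omega$, and $s$ is also a switch at $X^s$. The pairs $\{X,X^s\}$ are the edges of a simple graph $\Gamma$ on $\Omega$. We call them *moves*.

The switch chain picks two ones uniformly at random and switches them if possible. Its stationary measure is uniform, and its Dirichlet form is
$$\mathcal E(f)=\frac{1}{|\Omega|\binom m2}\sum_{\text{moves }e}q(e),\qquad\text{where}\quad q(\{X,Y\})=\big(f(X)-f(Y)\big)^2 .$$
This is the normalization of [TY23]. Expectations, variances and entropies are taken under uniform measures. The *Poincaré constant* is the least $\alpha$ such that $\operatorname{Var}f\le\alpha\,\mathcal E(f)$ for all $f:\Omega\to\mathbb R$.

### Previous results

Kannan, Tetali and Vempala [KTV] proved polynomial mixing in the regular case. The main theorem of Tikhomirov and Youssef [TY23, Theorem 1.1] gives the sharp order in that case:
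$$\alpha\le Cnd\qquad\text{for } 3\le d\le n^{c},$$
where $C$ is an absolute constant and one may take $c=1/1143$. Their proof takes up most of a 96-page paper. It extends functions to multigraphs using a Gaussian field and then builds an intricate system of canonical paths. For fixed $d$ they also proved a log-Sobolev inequality with constant $O_d(n\log n)$ [TY23, Theorem 1.3], and later a sharp modified log-Sobolev inequality [TY24].

Fu, Qin and Wang [FQW] recently proved rapid mixing for arbitrary row and column sums. In our notation they show that the Laplacian of $\Gamma$ has spectral gap at least $2$. This is optimal over all margins, but in the regular case it gives only $\alpha=O((nd)^2)$.

For non-bipartite graphs, the preprint [OAI] gives polynomial mixing for all degree sequences. Robertson [Rob] used high-dimensional expansion to obtain relaxation time $O(m)$ and mixing time $O(d^2m\log m)$ for such graphs when $m\ge Cd^8$.

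### New results

**Theorem 1.** *If $m>16d^2$, then every $f:\Omega\to\mathbb R$ satisfies*
$$\operatorname{Var}f\le\frac{\binom m2}{m-16d^2}\;\mathcal E(f).$$

**Corollary 2.** *In the regular case with $1\le d<n/16$,*
$$\frac{nd}{2}\Big(1-\frac dn\Big)\le\alpha\le\frac{nd}{2}\Big(1-\frac{16d}{n}\Big)^{-1}.$$
*In particular, $\alpha\le nd$ whenever $d\le n/32$.*

If $3\le d\le n^{1/5}$, then $n\ge 81d$. So Corollary 2 contains the main theorem of [TY23], with $C=1$ and $c=1/5$.

The complete proof is in Section 2 and uses no outside result. Sections 3 and 4 are supplements. Section 3 deduces a log-Sobolev inequality that contains [TY23, Theorem 1.3]. Section 4 extends Robertson's relaxation-time bound from $m\ge Cd^8$ to $m\ge16d(d+1)$. We claim nothing new in the dense regular case $d\ge n/16$.

### Method

We bound the square of the Laplacian from below. This is the Bochner, or Bakry–Émery, approach to spectral gaps (see [BCDP]). We follow Caputo's form of it [Cap], in which disjoint updates contribute nonnegatively and overlapping updates are grouped into systems of three particles.

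Fu, Qin and Wang apply Caputo's argument to triples of *rows*, which leads to a substantial three-row problem. Our observation is that it can be applied directly to triples of *ones*. Each move lies in $m-O(d^2)$ copies of the transposition graph of $S_3$. It interacts in any other way with only $O(d^2)$ moves, and for these the inequality $2xy\ge-x^2-y^2$ is enough.

## 2. Proof of the Poincaré inequality

Fix $f:\Omega\to\mathbb R$. For a subgraph $H$ of $\Gamma$, let $L_H$ be its Laplacian:
$$L_Hf(X)=\sum_{Y:\ \{X,Y\}\in H}\big(f(X)-f(Y)\big).$$
Write $L=L_\Gamma$. In this section inner products are unnormalized sums, so $\langle f,L_Hf\rangle=\sum_{e\in H}q(e)$.

A *wedge* with *centre* $X$ is an unordered pair of distinct moves $\{X,Y\}$, $\{X,Z\}$. Its *weight* is $2\big(f(X)-f(Y)\big)\big(f(X)-f(Z)\big)$. Expanding the square gives
$$\|L_Hf\|^2=2\sum_{e\in H}q(e)+\big(\text{total weight of the wedges in }H\big). \tag{2}$$

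### Step 1. Three kinds of wedges

**Disjoint wedges.** Call a wedge *disjoint* if its two switches $s,t$ have no cell in common. If its centre is $X$, then $X,\ X^s,\ (X^s)^t,\ X^t$ is a 4-cycle in $\Gamma$, and $s,t$ form a wedge at each of its four vertices. These quadruples partition the disjoint wedges. If $f$ takes the values $f_1,f_2,f_3,f_4$ around the cycle, the four weights add up to
$$2(f_1-f_2+f_3-f_4)^2\ge0 .$$

**Wedges in blocks.** Suppose that some $3\times3$ submatrix of some $X\in\Omega$ is a permutation matrix. Replace it by each of the six $3\times 3$ permutation matrices in turn. We call the subgraph of $\Gamma$ induced by the resulting six matrices a *block*. It is a copy of $K_{3,3}$, whose sides are the even and the odd permutations.

The two switches of a wedge in a block share a cell, and together they meet all three rows and all three columns of the submatrix. Hence such a wedge is not disjoint, and it lies in only one block.

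The Laplacian of $K_{3,3}$ has eigenvalues $0$, $3$ and $6$. So every block $H$ satisfies $\|L_Hf\|^2\ge3\langle f,L_Hf\rangle$. By (2), the wedges in $H$ have total weight at least $\sum_{e\in H}q(e)$.

**Bad wedges.** Call every remaining wedge *bad*. A bad wedge $\{e,e'\}$ has weight at least $-q(e)-q(e')$.

Let $\operatorname{blk}(e)$ be the number of blocks containing the move $e$, and let $\operatorname{bad}(e)$ be the number of bad wedges containing $e$. Inserting the three bounds into (2) with $H=\Gamma$ gives
$$\|Lf\|^2\ge\sum_e\big(2+\operatorname{blk}(e)-\operatorname{bad}(e)\big)\,q(e). \tag{3}$$

### Step 2. Counting

We show that every move $e$ satisfies
$$\operatorname{blk}(e)\ge m-4d^2,\qquad \operatorname{bad}(e)\le12d^2. \tag{4}$$

Write $e=\{X,X^s\}$, with $s$ as in (1). Say that a one $(i,j)$ of $X$ is *near* if
$$X_{iu}=1,\quad\text{or}\quad X_{iv}=1,\quad\text{or}\quad X_{aj}=1,\quad\text{or}\quad X_{bj}=1 .$$
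Each of these four conditions holds for at most $d^2$ ones. For example, at most $d$ rows $i$ have $X_{iu}=1$, and each of them contains at most $d$ ones.

If a one $(i,j)$ is not near, then $i\notin\{a,b\}$ and $j\notin\{u,v\}$, and $X$ is a permutation matrix on $\{a,b,i\}\times\{u,v,j\}$. This gives a block containing $e$. Different ones give different blocks, which proves the first bound in (4).

Now consider a bad wedge with centre $X$, formed by $s$ and another switch $t$. Then $t$ contains one of the four cells of $s$. Given that cell, $t$ is determined by its opposite corner $(i,j)$.

* Suppose that $t$ contains $(a,v)$. Then $X_{iv}=X_{aj}=1$, which leaves at most $d^2$ choices of $(i,j)$. The same bound holds for $(b,u)$.
* Suppose that $t$ contains $(a,u)$. Then $X_{ij}=1$ and $X_{iu}=X_{aj}=0$. The one $(i,j)$ is near, since otherwise the wedge would lie in the block just constructed. Hence $X_{iv}=1$ or $X_{bj}=1$, which leaves at most $2d^2$ choices. The same bound holds for $(b,v)$.

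So at most $6d^2$ bad wedges containing $e$ have centre $X$. By symmetry, at most $6d^2$ have centre $X^s$. This proves (4).

### Step 3. Conclusion

By (3) and (4), every $f$ satisfies
$$\|Lf\|^2\ge(m-16d^2)\,\langle f,Lf\rangle .$$
Taking $f$ to be an eigenfunction shows that every nonzero eigenvalue of $L$ is at least $m-16d^2$.

The kernel of $L$ consists of the constants, because $\Gamma$ is connected. This is Ryser's theorem [Rys], and we recall the proof. Order the columns by non-increasing sum. If $X_{1u}=0$ and $X_{1v}=1$ with $u<v$, then some row $b$ has $X_{bu}=1$ and $X_{bv}=0$. So a switch moves a one of the first row to the left. Repeating this connects every matrix to one whose first row has the form $1\cdots10\cdots0$. These matrices all have the same first row, so they are connected to each other by induction on the number of rows.

Therefore
$$\sum_e q(e)=\langle f,Lf\rangle\ge(m-16d^2)\,|\Omega|\operatorname{Var}f,$$
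which is Theorem 1. ∎

**Proof of Corollary 2.** The upper bound follows from Theorem 1 with $m=nd$. For the lower bound take $f(X)=X_{11}$, as in [TY23]. By symmetry $\mathbb Ef=d/n$, so $\operatorname{Var}f=\frac dn(1-\frac dn)$. If $X_{11}=1$, at most $m-1$ switches at $X$ contain the cell $(1,1)$. Hence $\mathcal E(f)\le\frac dn\cdot\frac{2}{m}$, and the lower bound follows. ∎

**Remark.** In the regular case with $d=1$ there are no bad wedges, and $\operatorname{blk}(e)=n-2$. So (3) gives the lower bound $n$ for the spectral gap of the transposition graph of $S_n$. This is its exact value [DSh].

## 3. The log-Sobolev inequality

Write $\operatorname{Ent}h=\mathbb E[h\log h]-\mathbb Eh\,\log\mathbb Eh$ for $h\geq 0$.

**Theorem 3.** *There is an absolute constant $C$ such that, if $m\ge32d^2$, every $f:\Omega\to\mathbb R$ satisfies*
$$\operatorname{Ent}(f^2)\le C\,d^2\,m\log m\;\mathcal E(f).$$

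In the regular case the constant is $O(d^3n\log n)$. For fixed $d$, the finitely many cases $n<32d$ have finite log-Sobolev constants because $\Gamma$ is connected. So Theorem 3 implies [TY23, Theorem 1.3]. We do not claim that the dependence on $d$ is optimal.

We use two classical results.

**(A) Random transpositions** ([DSC], [LY]). There is an absolute constant $C_0$ such that, for all $m\ge2$ and $F:S_m\to\mathbb R$,
$$\operatorname{Ent}(F^2)\le C_0\,m\log m\cdot\tfrac12\,\mathbb E\big(F(\sigma\tau)-F(\sigma)\big)^2 .$$
Here $\sigma$ is a uniform permutation and $\tau$ is an independent uniform transposition.

**(B) Rothaus's lemma** ([Rot]; see [BGL, Lemma 5.1.4]). Every real function $f$ on a finite probability space satisfies
$$\operatorname{Ent}(f^2)\le\operatorname{Ent}\big((f-\mathbb Ef)^2\big)+2\operatorname{Var}f .$$

As in [TY23], we pass to the configuration model. With Theorem 1 available, it is enough to extend functions by zero.

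**Proof.** Fix maps $\rho$ and $\kappa$ from $\{1,\dots,m\}$ to the rows and to the columns, such that each row or column has as many preimages as its prescribed sum. For $\sigma\in S_m$, form a matrix $X(\sigma)$ by adding $1$ to the cell $(\rho(k),\kappa(\sigma(k)))$ for each $k$.

Let $A=\{\sigma:X(\sigma)\in\Omega\}$ and $p=|A|/m!$. Every matrix in $\Omega$ arises from the same number of permutations, namely the product of the factorials of all row and column sums. In particular $p>0$.

Put $g=f-\mathbb Ef$. Define $F(\sigma)=g(X(\sigma))$ on $A$, and $F=0$ off $A$. Then
$$\operatorname{Ent}(F^2)=p\operatorname{Ent}(g^2)+p\log(1/p)\,\mathbb Eg^2\ \ge\ p\operatorname{Ent}(g^2). \tag{5}$$

Fix $\sigma\in A$ and write $X=X(\sigma)$. The transpositions $\tau$ correspond bijectively to the unordered pairs of ones $(a,u),(b,v)$ of $X$. Passing to $\sigma\tau$ moves these ones to $(a,v),(b,u)$. This either leaves $X$ unchanged, or performs a switch, or leaves $A$. Each switch comes from exactly one $\tau$.

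Leaving $A$ requires $X_{av}=1$ or $X_{bu}=1$. This happens for at most $md^2$ transpositions: choose the obstructing one, then a one in its row and a one in its column. Since $(\sigma,\sigma\tau)$ is an exchangeable pair,
$$\tfrac12\,\mathbb E\big(F(\sigma\tau)-F(\sigma)\big)^2\le p\,\mathcal E(f)+p\,\frac{md^2}{\binom m2}\operatorname{Var}f\le p\,(1+2d^2)\,\mathcal E(f). \tag{6}$$
The last step uses $\operatorname{Var}f\le\frac2m\binom m2\mathcal E(f)$, which follows from Theorem 1.

Insert (5) and (6) into (A), and cancel $p$. Then (B) and Theorem 1 give
$$\operatorname{Ent}(f^2)\le\big(C_0(1+2d^2)\,m\log m+2m\big)\,\mathcal E(f).\qquad∎$$

## 4. Non-bipartite graphs

Now let $\Omega$ be the set of labelled simple graphs with a prescribed degree sequence, having $m$ edges and maximum degree at most $d$. A *cell* is an unordered pair of distinct vertices. A *switch* at $G$ is a set of cells $\{au,bv,av,bu\}$ on four distinct vertices, with $au,bv\in G$ and $av,bu\notin G$. Define $\Gamma$ and $L$ as before. It is classical that $\Gamma$ is connected [Wes, Theorem 1.3.33].

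**Theorem 4.** *Every nonzero eigenvalue of $L$ is at least $2m-16d(d+1)$.*

The lazy switch chain studied in [Rob] performs each available switch with probability at least $1/(3m^2)$. Its relaxation time is therefore at most $3m$ whenever $m\ge16d(d+1)$.

**Proof.** To define a block, take two disjoint triples of vertices such that the edges of $G$ between them form a perfect matching. Replace this matching by each of the six perfect matchings between the triples. These six graphs again induce a $K_{3,3}$.

The two switches of a wedge in a block share a cell. Their seven cells form a connected bipartite graph whose sides are the two triples, so the wedge lies in only one block. Thus Step 1 applies unchanged, and (3) holds.

Fix a move $e$ that replaces $au,bv\in G$ by $av,bu$. Put $D=d(d+1)$, and let $N[x]$ consist of $x$ and its neighbours in $G$. There are $2m$ ordered pairs $(i,j)$ with $ij\in G$. Call such a pair *near* if
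$$i\in N[u],\quad\text{or}\quad i\in N[v],\quad\text{or}\quad j\in N[a],\quad\text{or}\quad j\in N[b].$$
Each condition holds for at most $D$ pairs. If $(i,j)$ is not near, then $\{a,b,i\}$ and $\{u,v,j\}$ are disjoint triples that define a block containing $e$. Different pairs give different blocks, so $\operatorname{blk}(e)\ge2m-4D$.

Let $t$ be the other switch of a bad wedge that contains $e$ and has centre $G$.

* If $t$ contains $av$, it removes an edge at $a$ and an edge at $v$, and these determine it. This leaves at most $D$ choices. The same holds for $bu$.
* If $t$ contains $au$, it replaces $au,ij$ by $aj,iu$ for some pair $(i,j)$ with $i\notin N[u]$ and $j\notin N[a]$. This pair must be near, which leaves at most $2D$ choices. The same holds for $bv$.

Counting both endpoints of $e$ gives $\operatorname{bad}(e)\le12D$. Applying (3) to an eigenfunction proves the theorem. ∎
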